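\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\title{A Short Proof of the Equality Cases for the Grone--Merris--Bai Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By the Grone--Merris--Bai theorem, the sum of the $k$ largest Laplacian
eigenvalues of a graph is at most the sum of its first $k$ conjugate degrees.
Cai, Chen, Yang and Zhang (2026) showed that the pairs $(G,k)$ attaining this
bound form two families built from threshold graphs. Their argument rests on
Bai's theorem, on Brouwer's inequality and on the equality cases of the latter.
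We give a short proof that uses none of these results and yields Bai's theorem
along the way. A monotone matrix iteration and Gershgorin's theorem give an
eigenvalue bound for split graphs with an explicit remainder. The remainder
shows that, apart from two trivial cases, equality forces an isolated or a
dominating vertex. Deleting such vertices one at a time produces the two
families.
\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple and have at least one vertex.
Let $G=(V,E)$ have $n$ vertices and $e(G)$ edges. We list the eigenvalues of its
Laplacian matrix $L_G$ as $\lambda_1(G)\ge\cdots\ge\lambda_n(G)=0$, and write
$d_i^*(G)$ for the number of vertices of degree at least $i$. Double counting
gives
\[
\sum_{i=1}^k d_i^*(G)=\sum_{v\in V}\min\{d_G(v),k\}.
\]
Grone and Merris conjectured the following bound, and Bai proved it.

\begin{theorem}[\cite{GM1994,Bai2011}]\label{thm:GM}
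For every graph $G$ on $n$ vertices and every $1\le k\le n$,
\begin{equation}\label{GM}
\sum_{i=1}^k\lambda_i(G)\le\sum_{i=1}^k d_i^*(G).
\end{equation}
\end{theorem}

When $k=n$, each side is $2e(G)$. Kothari and Tudose~\cite{KT2026} used
Theorem~\ref{thm:GM} to prove Brouwer's conjecture
$\sum_{i\le k}\lambda_i(G)\le e(G)+\binom{k+1}{2}$. Building on their method,
Cai, Chen, Yang and Zhang~\cite{CCYZa} and Cui and Chen~\cite{CuiChen} showed
that for $k<n$ Brouwer's bound is attained exactly by the threshold graphs of
clique number $k+1$. From this result, an explicit eigenbasis for threshold
graphs, and a classification of the extremal projections in a trace inequality,
Cai, Chen, Yang and Zhang~\cite{CCYZb} then determined when \eqref{GM} is an
equality. Their theorem, restated below as Theorem~\ref{mainthm}, involves two
families, each with its own range of $k$.
\begin{itemize}
\item \textbf{Type~I:} an arbitrary graph takes the place of the initial clique
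block of a threshold graph.
\item \textbf{Type~II:} an arbitrary graph takes the place of the initial
independent block of a threshold graph.
\end{itemize}

The purpose of this paper is to prove that theorem directly. The only
outside inputs are textbook linear algebra, including Gershgorin's theorem and
the continuity of eigenvalues. In particular we do not assume
Theorem~\ref{thm:GM}, which comes out of the same computation. The key
observation is that a rank-one change turns the shifted Laplacian of a split
graph into a diagonally dominant matrix. After a small perturbation, the sum of
its eigenvalues in the right half-plane is an explicit trace. This trace
displays both the bound and the obstruction to equality.

Several ingredients come from earlier work. Bai~\cite{Bai2011} already describes
an invariant subspace for a split graph by a quadratic matrix equation and takes
a trace. He controls the signs of the solution by a homotopy, following
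Katz~\cite{Katz}. We instead construct a nonnegative solution first and identify
the subspace afterwards. The iteration we use is a standard one for Riccati
equations associated with $M$-matrices, which arise in the Wiener--Hopf
factorization of Markov chains~\cite{Rogers,Guo}. The rank-one shift is a
classical device of Brauer~\cite{Brauer}. The chain of inequalities that passes
from a general graph to a split graph is adapted from~\cite{KT2026}, and its
equality conditions on edges and non-edges appear in~\cite{CCYZb}. Induction by
deleting isolated or dominating vertices is also used in~\cite{CuiChen}, for
Brouwer's inequality.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:operations} records
the effect of adding an isolated or a dominating vertex.
Section~\ref{sec:split} proves the bound for split graphs, and
Section~\ref{sec:reduction} transfers it to all graphs. The main theorem is
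stated and proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $|G|$, $\delta(G)$, $\Delta(G)$, $c(G)$ and $\overline G$ for the
order, minimum degree, maximum degree, number of components and complement of
$G$. The symbols $N_G(v)$, $G[S]$ and $e_G(K,S)$ denote a neighbourhood, an
induced subgraph and the number of edges between disjoint sets. The standard
basis vectors are $e_v$, the all-ones vector and matrix are $\one$ and $J$, and
$t_+=\max\{t,0\}$. Inequalities between matrices or vectors are entrywise.
For $0\le k\le n-1$ and $r>0$, put
\[
g_k(G)=\sum_{v\in V}\min\{d_G(v),k\}-\sum_{i=1}^k\lambda_i(G),
\qquad
\Phi_r(G)=\sum_{i=1}^n(\lambda_i(G)-r)_+ .
\]
Thus equality in \eqref{GM} means $g_k(G)=0$.

The eigenvalue $0$ of $L_G$ has multiplicity $c(G)$. Since
$L_G+L_{\overline G}=nI-J$, all eigenvalues are at most $n$, and $n$ has
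multiplicity $c(\overline G)-1$. A vertex has a non-neighbour in every component
other than its own. Applied to $G$ and to $\overline G$, this gives
\begin{equation}\label{eq:degrees}
\Delta(G)\le n-c(G),\qquad \delta(G)\ge c(\overline G)-1.
\end{equation}

We use Gershgorin's theorem in the following form
\cite[Theorem~6.1.1]{HJ}. The eigenvalues of a square matrix $(m_{ij})$ lie in
the union of the discs $|z-m_{ii}|\le\sum_{j\ne i}|m_{ij}|$. If the union of $r$
of these discs is disjoint from the other discs, then it contains exactly $r$
eigenvalues, counted with algebraic multiplicity.

\subsection{Threshold graphs}

\begin{definition}
A \emph{$p$-extension} of a graph $F$ is a graph obtained from $F$ by adding
zero or more vertices in turn, each either \emph{isolated} (joined to no vertex
already present) or \emph{dominating} (joined to all of them), where exactly $p$
are added as dominating vertices.
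\end{definition}

A \emph{threshold graph} is an extension of $K_1$. Counting the first vertex as
dominating and collecting runs of vertices of the same kind, we obtain its
\emph{creation sequence} $U_1,D_1,\ldots,U_m,D_m$. Here the $U_i$ are the
dominating runs and the $D_i$ are the isolated runs, and all are nonempty except
possibly $D_m$.

\section{Laplacian Spectrum under Threshold Operations}\label{sec:operations}

\begin{lemma}\label{lem:extension}
If $G$ is a $p$-extension of $F$ and $0\le j\le |F|-1$, then
$g_{p+j}(G)=g_j(F)$.
\end{lemma}

\begin{proof}
It suffices to add one vertex. An isolated vertex contributes a zero degree and
a zero eigenvalue, so it changes nothing. Suppose that we add a dominating
vertex, and let $f=|F|$. The new Laplacian acts as $L_F+I$ on the zero-sum
vectors supported on $F$, and its two remaining eigenvalues are $f+1$ and $0$.
Hence
\[
\sum_{i=1}^{j+1}\lambda_i(G)=f+1+j+\sum_{i=1}^j\lambda_i(F).
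\]
The degree sum also grows by $f+1+j$: each old vertex gains $1$, and the new
vertex contributes $\min\{f,j+1\}=j+1$.
\end{proof}

\begin{lemma}\label{lem:trivial}
Let $G$ have order $n$, and let $0\le k\le n-1$. Then
\begin{enumerate}
\item[(a)] $\sum_{i\le k}\lambda_i(G)\le kn$, with equality if and only if
$k\le c(\overline G)-1$;
\item[(b)] $\sum_{i\le k}\lambda_i(G)\le 2e(G)$, with equality if and only if
$k\ge n-c(G)$.
\end{enumerate}
If equality holds in (a) or in (b), then $g_k(G)=0$.
\end{lemma}

\begin{proof}
Both parts follow from the multiplicities of $n$ and $0$ and from
$\tr L_G=2e(G)$. By \eqref{eq:degrees}, equality in (a) makes all degrees at
least $k$, and equality in (b) makes them all at most $k$. So
$\sum_v\min\{d_G(v),k\}$ is $kn$ or $2e(G)$, respectively.
\end{proof}

\section{The Split-Graph Inequality with a Remainder}\label{sec:split}

\begin{theorem}\label{thm:split}
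Let $H$ be a graph of order $n$ whose vertex set is partitioned into a clique
$K$ of size $r$ and an independent set $S$, where $1\le r\le n-1$. Then
\[
\Phi_r(H)\le e_H(K,S)-\frac1{n^3}\sum_{v,w\in S}
|N_H(v)\setminus N_H(w)|\,|N_H(w)\setminus N_H(v)|.
\]
In particular $\Phi_r(H)\le e_H(K,S)$, and equality is possible only if the
neighbourhoods of the vertices of $S$ are totally ordered by inclusion.
\end{theorem}

\begin{proof}
Let $A$ be the $K\times S$ block of the adjacency matrix, and let $B=J-A^T$ be
the $S\times K$ matrix recording the non-edges. Denote their row sums by $a_u$
($u\in K$) and $b_v$ ($v\in S$), and put $D_A=\operatorname{diag}(a_u)$ and
$D_B=\operatorname{diag}(b_v)$. Note that $a_u+b_v\le n$.

\medskip\noindent\textit{Step 1: a diagonally dominant matrix.}
With $\one_K$ the indicator vector of $K$, set
\[
T=L_H-rI+\one\one_K^T=\begin{pmatrix}D_A&-A\\ B&-D_B\end{pmatrix}.
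\]
We have $T\one=0$, and $T$ induces the same map as $L_H-rI$ on
$\mathbb R^n/\mathbb R\one$. The eigenvalues of $T$ are therefore $0$ and
$\lambda_i(H)-r$ for $1\le i\le n-1$.

For $\varepsilon>0$, let $T_\varepsilon$ be $T$ with $D_A$ replaced by
$D_A+\varepsilon I$. The Gershgorin discs of the rows in $K$ lie in
$\operatorname{Re}z\ge\varepsilon$, and those of the rows in $S$ lie in
$\operatorname{Re}z\le0$. So $T_\varepsilon$ has exactly $r$ eigenvalues with
positive real part. Call their sum $\sigma_\varepsilon$. It equals the sum of
$(\operatorname{Re}\mu)_+$ over all eigenvalues $\mu$ of $T_\varepsilon$, so
$\sigma_\varepsilon\to\Phi_r(H)$ as $\varepsilon\to0$.

\medskip\noindent\textit{Step 2: a monotone iteration.}
Put $\tau=1/(n+\varepsilon)$. For an $S\times K$ matrix $X$, define
\[
\Psi(X)=X+\tau\bigl(B+XAX-D_BX-X(D_A+\varepsilon I)\bigr),
\]
that is,
\begin{equation}\label{eq:entries}
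\Psi(X)_{vu}=\bigl(1-\tau(a_u+b_v+\varepsilon)\bigr)X_{vu}+\tau(B+XAX)_{vu}.
\end{equation}
All coefficients in \eqref{eq:entries} are nonnegative. Hence $\Psi$ maps
nonnegative matrices to nonnegative matrices and preserves their order. If
$X\ge0$ and $X\one\le\one$, then $XAX\one\le XA\one=XD_A\one$. As
$B\one=D_B\one$ and $\tau b_v\le 1$, it follows that
\[
\Psi(X)\one\le X\one+\tau D_B(\one-X\one)\le\one.
\]
The sequence $0,\Psi(0),\Psi^2(0),\ldots$ is thus nondecreasing and bounded. Its
limit $X$ satisfies $\Psi(X)=X$, $X\ge0$ and $X\one\le\one$. By
\eqref{eq:entries} we have $X\ge\tau B$ and $X\ge\tau XAX$, so
\begin{equation}\label{eq:lower}
X\ge\tau^3BAB.
\end{equation}

\medskip\noindent\textit{Step 3: the trace.}
Let $R=D_A+\varepsilon I-AX$. The equation $\Psi(X)=X$ reads $B-D_BX=XR$, and
hence
\[
T_\varepsilon\begin{pmatrix}I\\X\end{pmatrix}=\begin{pmatrix}I\\X\end{pmatrix}R.
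\]
So the characteristic polynomial of the $r\times r$ matrix $R$ divides that of
$T_\varepsilon$. Since $AX\ge0$ and $AX\one\le D_A\one$, the Gershgorin discs of
$R$ lie in $\operatorname{Re}z\ge\varepsilon$. The eigenvalues of $R$ are
therefore precisely the $r$ eigenvalues found in Step~1. By \eqref{eq:lower},
\[
\sigma_\varepsilon=\tr R=e_H(K,S)+r\varepsilon-\tr(AX)
\le e_H(K,S)+r\varepsilon-\tau^3\tr\bigl((BA)^2\bigr).
\]
Finally, $(BA)_{vw}=|N_H(w)\setminus N_H(v)|$. Letting $\varepsilon\to0$
completes the proof.
\end{proof}

\section{Reduction to an Isolated or Dominating Vertex}\label{sec:reduction}

The first assertion of the next proposition is Theorem~\ref{thm:GM}.

\begin{proposition}\label{prop:reduction}
Let $G$ have order $n$, and let $0\le k\le n-1$. Then $g_k(G)\ge0$. If
$g_k(G)=0$, then $k\le c(\overline G)-1$, or $k\ge n-c(G)$, or $G$ has an
isolated or a dominating vertex.
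\end{proposition}

\begin{proof}
Let $K=\{v:d_G(v)\ge k\}$, $S=V\setminus K$ and $r=|K|$, so that
\[
\sum_{v\in V}\min\{d_G(v),k\}=kr+\sum_{v\in S}d_G(v).
\]
This is $kn$ if $S$ is empty and $2e(G)$ if $K$ is empty, and in these cases
Lemma~\ref{lem:trivial} gives the result. Assume now that $1\le r\le n-1$.

Form $H$ from $G$ by inserting all missing edges inside $K$ and deleting all
edges inside $S$. Let $Q$ be the orthogonal projection onto the span of the
eigenvectors of $L_G$ with eigenvalue greater than $r$. Then
\begin{align}
\sum_{i=1}^k\lambda_i(G)-kr\le\Phi_r(G)&=\tr\bigl(Q(L_G-rI)\bigr)\notag\\
&\le\tr\bigl(Q(L_H-rI)\bigr)+2e(G[S])\label{c1}\\
&\le\Phi_r(H)+2e(G[S])\label{c2}\\
&\le e_H(K,S)+2e(G[S])=\sum_{v\in S}d_G(v).\label{c3}
\end{align}
Here \eqref{c1} holds because $\tr(QL_G)=\sum_{uv\in E(G)}\|Q(e_u-e_v)\|^2$,
similarly for $H$, and each term lies in $[0,2]$. For \eqref{c2}, take an
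orthonormal eigenbasis $x_1,\ldots,x_n$ of $L_H$ and write
$\tr(Q(L_H-rI))=\sum_i(\lambda_i(H)-r)\|Qx_i\|^2$. Inequality \eqref{c3} is
Theorem~\ref{thm:split}. This proves $g_k(G)\ge0$.

Suppose that $g_k(G)=0$. Equality in \eqref{c1} and \eqref{c2} gives,
respectively:
\begin{enumerate}
\item[(i)] $Q$ fixes $e_v-e_w$ for each edge $vw$ of $G$ inside $S$, and
annihilates $e_u-e_w$ for each non-edge $uw$ of $G$ inside $K$;
\item[(ii)] $Q$ fixes the eigenvectors of $L_H$ with eigenvalue above $r$, and
annihilates those with eigenvalue below $r$.
\end{enumerate}
By equality in \eqref{c3}, there is $v\in S$ with $N_H(v)\subseteq N_H(w)$ for
all $w\in S$.

\medskip\noindent\textit{Case A: $N_H(v)$ is empty.}
Then $L_He_v=0$, so $Qe_v=0$ by (ii). An edge $vw$ of $G$ would lie inside $S$,
and (i) would give
\[
1=\langle e_v,e_v-e_w\rangle=\langle e_v,Q(e_v-e_w)\rangle
=\langle Qe_v,e_v-e_w\rangle=0.
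\]
Hence $v$ is isolated in $G$.

\medskip\noindent\textit{Case B: $N_H(v)$ contains a vertex $u$.}
Then $u\in K$ is dominating in $H$. So $x=e_u-\frac1n\one$ satisfies $L_Hx=nx$,
and $Qx=x$ by (ii). A non-edge $uw$ of $G$ would lie inside $K$, and (i) would
give
\[
1=\langle x,e_u-e_w\rangle=\langle Qx,e_u-e_w\rangle
=\langle x,Q(e_u-e_w)\rangle=0.
\]
Hence $u$ is dominating in $G$.
\end{proof}

\section{Characterization of the Equality Cases}\label{sec:main}

\subsection{Statement of the main theorem}

\begin{theorem}[Cai, Chen, Yang and Zhang~\cite{CCYZb}]\label{mainthm}
Let $G$ be a graph of order $n$, and let $1\le k\le n-1$. Then \eqref{GM} is an
equality if and only if $(G,k)$ is of at least one of the following types.

\medskip\noindent\textbf{Type~I.}
For some threshold graph $H$ with creation sequence $U_1,D_1,\ldots,U_m,D_m$,
the graph $G$ results from putting an arbitrary graph $F$ on $U_1$ in place of
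$H[U_1]$, and with $p=\sum_{i=2}^m|U_i|$ we have
\[
p\le k\le p+\min\{\delta(F),\,c(\overline F)-1\}.
\]

\noindent\textbf{Type~II.}
For some threshold graph $H$ whose complement has creation sequence
$B_1,A_1,\ldots,B_\ell,A_\ell$, the graph $G$ results from putting an arbitrary
graph $F$ on $B_1$ in place of $H[B_1]$, and with $p=\sum_{i=1}^\ell|A_i|$ we
have
\[
p+\max\{\Delta(F),\,|B_1|-c(F)\}\le k\le p+|B_1|-1.
\]
\end{theorem}

We first restate the two types. In both, $G$ is a $p$-extension of $F$. By
\eqref{eq:degrees} the terms $\delta(F)$ and $\Delta(F)$ are redundant, so with
$j=k-p$ the two ranges become
\[
\text{(I)}\quad 0\le j\le c(\overline F)-1,
\qquad\qquad
\text{(II)}\quad |F|-c(F)\le j\le|F|-1.
\]
The only further requirement is that the first vertex added to $F$, if there is
one, be isolated in Type~I and dominating in Type~II. This can always be
arranged. Absorbing a dominating first vertex into $F$ raises both $j$ and
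$c(\overline F)$ by one, so it preserves (I). Absorbing an isolated first vertex
leaves $j$ and $|F|-c(F)$ unchanged, so it preserves (II). Consequently,
\emph{$(G,k)$ is of Type~I (Type~II) exactly when $G$ is a $p$-extension of some
graph $F$ for which $j=k-p$ satisfies \textup{(I)} (respectively
\textup{(II)}).}

\subsection{Proof of necessity}

Suppose that $g_k(G)=0$. Consider the triples $(F,p,j)$ in which $G$ is a
$p$-extension of $F$, $j=k-p$ and $0\le j\le|F|-1$. One such triple is
$(G,0,k)$; choose one with $|F|$ least. By Lemma~\ref{lem:extension},
$g_j(F)=0$.

If $j=0$ then (I) holds, and if $j=|F|-1$ then (II) holds. Otherwise
$1\le j\le|F|-2$. An isolated vertex $v$ of $F$ would then give the smaller
triple $(F-v,p,j)$, and a dominating one would give $(F-v,p+1,j-1)$. So $F$ has
neither, and Proposition~\ref{prop:reduction} applied to $(F,j)$ yields (I) or
(II). \qed

\subsection{Proof of sufficiency}

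Under (I) or (II), Lemma~\ref{lem:trivial} gives $g_j(F)=0$, and
Lemma~\ref{lem:extension} gives $g_k(G)=0$. \qed

\begin{remark}
The statement in~\cite{CCYZb} has ``exactly one'' where we have ``at least
one''. The change is needed, since $(K_n,n-1)$ is of Type~I with $U_1=V$ and of
Type~II with $B_1=V$. In fact, $(G,k)$ is of both types precisely when $G$ is a
$k$-extension of $K_1$, that is, a threshold graph of clique number $k+1$.

Indeed, $F=K_1$ and $j=0$ satisfy both (I) and (II). Conversely, let $(G,k)$ be
of both types. In a representation satisfying (II), only the added dominating
vertices can have degree above $k$, so $G$ has at most $k$ vertices of degree
above $k$. Now take a representation $(F,p,j)$ satisfying (I). If $|F|=j+1$,
then $F=K_{j+1}$. If $|F|\ge j+2$, the $p$ added dominating vertices have degree
at least $|F|+p-1>k$. Hence at most $j$ vertices of $F$ have $F$-degree above
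$j$, and some vertex has $F$-degree at most $j$. That vertex is adjacent to
every vertex in the other components of $\overline F$, of which there are at
least $j$. These components are therefore $j$ single vertices, each of
$F$-degree $|F|-1>j$. All remaining vertices have $F$-degree at most $j$, so
they form an independent set. In either case $F$ is a $j$-extension of $K_1$,
and $G$ is a $k$-extension of $K_1$.
\end{remark}

\end{document}
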